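\documentclass[prd,aps,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{Equivalence principle violation from exact Vainshtein screened ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In braneworld and cubic Galileon models, a Vainshtein screened body does not fall like a test particle. For strong screening the size of this effect has been measured only through numerical fits. We solve the full nonlinear field equation exactly for a uniform ellipsoid of any shape, orientation and density in an arbitrary tidal field, at any crossover scale. We use this solution to prove that a small body in a smooth static background falls like a test body with a calculable effective second moment. For two bodies, the error bound holds uniformly as the crossover scale and the density of the satellite grow. Deep inside the Vainshtein radius of a body $A$, the fifth force on a compact satellite $B$ is reduced by the fraction $\frac{3}{10}(3\pi M_B/2M_A)^{2/3}$, up to a remainder of order $(M_B/M_A)^{5/6}$. This replaces the fitted exponent $3/5$. We also obtain the dependence on size and separation, and find that the solar tide modulates the Earth's fifth force at the Moon by up to $15\%$.
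\end{abstract}

\maketitle

\section{Introduction}

Modifications of gravity that account for cosmic acceleration usually contain a light scalar, whose force must be hidden in the solar system. In the Dvali-Gabadadze-Porrati (DGP) braneworld \cite{DGP} and the cubic Galileon \cite{Galileon}, derivative self-interactions hide it through the Vainshtein mechanism \cite{Vainshtein}. A screened body still falls like a test particle in an external field of uniform gradient \cite{HNS}. In a tidal field, its own field interferes with the external one and its acceleration depends on its mass.

Hiramatsu, Hu, Koyama and Schmidt \cite{HHKS} computed this interference numerically. They placed a top-hat sphere $B$ of radius $r_{sB}$ at distance $d$ from a heavier body $A$, deep inside both Vainshtein radii. With $q=M_B/M_A$, they fitted the fractional changes in the force of $A$ (for small $r_{sB}$) and in its Laplacian at the center of $B$ by
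\begin{equation}
Q_1\approx-0.56\,q^{0.6},\qquad
1+Q_2\approx0.23\,(r_{sB}/d)^{0.74}q^{-0.32}.
\label{eq:fits}
\end{equation}
They also gave a rough argument for $Q_1\sim-\frac38q^{2/3}$.

Later analytic work has been perturbative. Belikov and Hu treated weak screening to first order in the interaction \cite{BH}. Chu and Trodden found the Green function about a spherical source \cite{CT}, but expansions built on it fail for closely bound pairs \cite{ACT}. The Sun-Earth-Moon field \cite{White} and the two-body problem for kinetic screening \cite{Kuntz} have been studied numerically. The exact nonlinear solutions used to study the role of shape are planar, cylindrical or spherical \cite{BBD}.

In this paper we show that the classical formula for the potential of a uniform ellipsoid \cite{Chandra} has an exact nonlinear counterpart, valid in any tidal field. From it we derive, with an error bound, the leading violation of the equivalence principle for a small body in a general background. The construction draws on geometry. The vacuum field equation is the special Lagrangian equation in three dimensions \cite{HL}, and solutions of that equation swept out by ellipsoids were found by Lawlor \cite{Lawlor} and generalized by Joyce \cite{Joyce} (see \cite{LiWang} for their description as gradient graphs). Our exterior fields are pieces of Lawlor's solutions. To our knowledge, their matching to a uniform body, the solution for a prescribed body and tide, and the force law are new.

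Section~\ref{sec:vain} sets up the field equation and solves it for an ellipsoid. Section~\ref{sec:two} derives the force law, and Sec.~\ref{sec:results} evaluates it and compares it with Eq.~(\ref{eq:fits}). We discuss consequences and limitations in Sec.~\ref{sec:disc}. The error bound is proved in the Appendix.

\section{Vainshtein Mechanism}
\label{sec:vain}

\subsection{DGP example}

The static scalar obeys
\begin{equation}
3\nabla^2\phi+r_c^2\left[(\nabla^2\phi)^2-(\nabla_i\nabla_j\phi)^2\right]=8\pi G\,\delta\rho ,
\label{eq:dgp}
\end{equation}
and gives matter the acceleration $-\frac12\nabla\phi$. Here $r_c$ is the crossover scale, the coupling $\beta$ has been scaled to unity as in \cite{HHKS}, and we take $\delta\rho\ge0$. For a symmetric matrix $K$ define
\begin{equation}
\sigma(K)=\tfrac12\left[(\tr K)^2-\tr K^2\right],\qquad
T(K)=\frac{\partial\sigma}{\partial K}=(\tr K)I-K .
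\end{equation}
We write $\sigma[u]$ and $T[u]$ when $K$ is the Hessian of $u$, and $X\!:\!Y=\tr XY$. Note that $T(X)\!:\!Y=X\!:\!T(Y)$. With $u=\phi+\frac12\kappa r^2$ and $r=|\xx|$, Eq.~(\ref{eq:dgp}) becomes
\begin{equation}
\sigma[u]=3\kappa^2+f,\qquad \kappa=\frac{3}{4r_c^2},\qquad f=\frac{4\pi G\,\delta\rho}{r_c^2}.
\label{eq:field}
\end{equation}
A body of mass $M$ has $\int f=4\pi\mu$, where $\mu=GM/r_c^2$.

On the stable branch \cite{NR} the Hessian lies in the cone $\mathcal C=\{\sigma>0,\ \tr K>0\}$, which is a connected component of $\{\sigma>0\}$. The eigenvalues of $T$ and $K$ satisfy
\begin{equation}
T_iT_j=\sigma+K_l^2\qquad(i,j,l\ \text{distinct}).
\label{eq:TT}
\end{equation}
Hence $T>0$ on $\mathcal C$, where also $\|K\|\le\tr K$. We call a field \emph{regular} if it is $C^1$ and its Hessian is bounded and lies in $\mathcal C$. We say that a function \emph{decays} if it is $O(r^{-1})$ with gradient $O(r^{-2})$.

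Since $T[u]$ is divergence free and $\sigma$ is quadratic,
\begin{equation}
\sigma[u+w]=\sigma[u]+\nabla\cdot(T[u]\nabla w)+\sigma[w],\qquad
\sigma[w]=\tfrac12\nabla\cdot(T[w]\nabla w).
\label{eq:expand}
\end{equation}
If $\eta=u-v$ decays, integration by parts therefore gives
\begin{equation}
\frac12\int\nabla\eta\cdot(T[u]+T[v])\nabla\eta=\int\eta\,(\sigma[v]-\sigma[u]).
\label{eq:energy}
\end{equation}
In particular, a regular solution is uniquely determined by its source and its behavior at infinity.

\subsection{One-body solution}

Let $R$ be the distance from the center of a spherical body and $\mu(R)$ the enclosed part of $\mu$. Integrating Eq.~(\ref{eq:field}) once gives
\begin{equation}
\phi'=R\,(h-\kappa),\qquad h(R)=\sqrt{\kappa^2+\mu(R)/R^3}.
\label{eq:sphere}
\end{equation}
The Hessian of $u$ has tangential eigenvalues $h$ and radial eigenvalue $h+Rh'$. The Vainshtein radius is $r_*=(\mu/\kappa^2)^{1/3}$, and strong screening corresponds to $\kappa\to0$.

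\subsection{Ellipsoid in a tidal field}
\label{sec:ellipsoid}

Take any positive matrix $S_0$, and let the body fill the ellipsoid $\xx\cdot S_0^{-1}\xx\le1$. Its source is $f_B=3\mu/\sqrt{\det S_0}$ inside and zero outside. Let the external field be $\frac12\xx\cdot E\xx$ for any $E\in\mathcal C$, and set $k^2=\sigma(E)$. In vacuum $k^2=3\kappa^2$, while a larger $k$ describes a body embedded in ambient matter.

\medskip\noindent\textbf{Theorem 1.} \emph{With $V=\sqrt{\det S}$, the matrix equations}
\begin{equation}
\dot S=T(K),\qquad \dot K=-\frac{3\mu}{2V}\,S^{-1},\qquad S(0)=S_0,\quad K(\infty)=E,
\label{eq:flow}
\end{equation}
\emph{have a solution on $t\ge0$ with $K(t)\in\mathcal C$. Let $t(\xx)=0$ inside the body, and define it outside by $\xx\cdot S(t)^{-1}\xx=1$. Then $u=\frac12\xx\cdot E\xx+\psi$, with}
\begin{equation}
\psi(\xx)=-\frac{3\mu}{4}\int_{t(\xx)}^\infty\frac{1-\xx\cdot S^{-1}\xx}{V}\,dt ,
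\label{eq:psi}
\end{equation}
\emph{is the unique regular solution of $\sigma[u]=k^2+f_B$ for which $\psi$ decays.}
\medskip

We first solve Eq.~(\ref{eq:flow}) by shooting. Start from any $K_0\in\mathcal C$ with $\sigma(K_0)=k^2+3\mu/V(0)$. Since $\dot\sigma=T\!:\!\dot K=-3\mu\dot V/V^2$,
\begin{equation}
\sigma(K)=k^2+3\mu/V
\label{eq:conserved}
\end{equation}
for all $t$. Thus $K$ stays in $\mathcal C$, $S$ increases and $K$ decreases. It follows that $\|K\|\le\tr K_0$, and then by Eq.~(\ref{eq:TT}) that $T(K)$ lies between two positive constants. The solution is therefore global, $S$ grows linearly, and $K=K(\infty)+O(t^{-3/2})$ with $\sigma(K(\infty))=k^2$.

Equation~(\ref{eq:TT}) also gives $\det T\ge k^3$. Minkowski's determinant inequality then implies $V^{2/3}\ge V(0)^{2/3}+kt$, so that
\begin{equation}
\|K_0-K(\infty)\|\le\frac{3\mu\,\|S_0^{-1}\|}{k\,V(0)^{1/3}}
\end{equation}
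independently of $K_0$. The matrices in $\mathcal C$ with a given $\sigma$ are labeled by their traceless parts, which range over $\mathbb R^5$. In these labels, $K_0\mapsto K(\infty)$ is a continuous map that differs from the identity by a bounded amount. By Brouwer's fixed point theorem it is onto, so some $K_0$ yields $K(\infty)=E$.

We now check the field equation. The ellipsoids $S(t)$ are strictly nested and fill the exterior, so $t(\xx)$ is well defined. The integrand of Eq.~(\ref{eq:psi}) vanishes at the lower limit when $\xx$ is outside the body, and hence everywhere
\begin{equation}
\nabla u=K(t(\xx))\,\xx .
\label{eq:grad}
\end{equation}
This gradient is continuous, and $\psi$ decays because $t$ grows like $r^2$. Inside the body the Hessian is the constant $K_0$, for which $\sigma=k^2+f_B$. Outside, put $\nn=S^{-1}\xx$. Then $\nabla t=2\nn/(\nn\cdot T\nn)$ with $T=T(K)$, and
\begin{equation}
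\nabla\nabla u=K-\frac{3\mu}{V}\,\frac{\nn\nn^{\sf T}}{\nn\cdot T\nn}.
\label{eq:hess}
\end{equation}
Because $\sigma(K-\lambda\nn\nn^{\sf T})=\sigma(K)-\lambda\,\nn\cdot T\nn$ exactly, Eq.~(\ref{eq:conserved}) gives $\sigma[u]=k^2$. Moreover $\sigma\ge k^2$ along the segment from $K$ to $\nabla\nabla u$, so the Hessian lies in $\mathcal C$. It is bounded, and Eq.~(\ref{eq:energy}) gives uniqueness. This proves the theorem.

For $r_c\to0$, $T$ becomes a multiple of the identity, the ellipsoids become confocal, and Eq.~(\ref{eq:psi}) reduces to Dirichlet's Newtonian formula.

The response of the body to the tide is described by the \emph{effective second moment}
\begin{equation}
\Sigma=\lim_{t\to\infty}\left[S(t)-t\,T(E)\right]=S_0+\int_0^\infty T(K-E)\,dt ,
\label{eq:Sigma}
\end{equation}
which reduces to $S_0$ for a test body. It also measures the gradient energy of the self-field. Put $D=K-E$, so that $\nabla\psi=D\xx$. The integral of $\xx\xx^{\sf T}$ over the solid ellipsoid $S$ is $\frac{4\pi}{15}VS$. Summing over shells, integrating by parts in $t$ and using $\dot D\,VS=-\frac32\mu I$, we find
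\begin{equation}
\int\nabla\psi\,\nabla\psi^{\sf T}d^3x=\frac{4\pi}{15}\left[DVSD\big|_{t=0}+\int_0^\infty D\,\frac{d(VS)}{dt}\,D\,dt\right]=\frac{4\pi\mu}{5}\int_0^\infty D\,dt .
\end{equation}
Therefore
\begin{equation}
T\Big(\int\nabla\psi\,\nabla\psi^{\sf T}d^3x\Big)=\frac{4\pi\mu}{5}\,(\Sigma-S_0).
\label{eq:virial}
\end{equation}

\section{Two-body problem}
\label{sec:two}

We now place the body in a background whose tidal field varies with position.

\subsection{Model parameters}

Let $u_0$ be the field of all other matter, and $\phi_0$ the corresponding scalar. Center body $B$ at the origin and set $E=\nabla\nabla u_0(0)$. We consider two settings, each with a small parameter $\epsilon$.

(a) \emph{General background.} The scale $r_c$ is fixed, and $u_0$ is any smooth regular solution whose third and fourth derivatives are bounded. Body $B$ is an ellipsoid of fixed shape, orientation and density, so that $S_0\propto\epsilon^2$ and $\mu\propto\epsilon^3$. Equation~(\ref{eq:flow}) is invariant under this scaling with $t\propto\epsilon^2$, and hence $\Sigma\propto\epsilon^2$.

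(b) \emph{Spherical pair.} The background is that of a sphere $A$ at distance $d$, with a smooth nonincreasing density and radius at most $d/2$. Body $B$ is a top-hat sphere, $\epsilon=q^{1/3}$, and $r_{sB}\le\epsilon d$ is arbitrary. The ratio $d/r_{*A}$ may take any value in a bounded range. We measure the density of $B$ by
\begin{equation}
\Delta=q\,(d/r_{sB})^3 .
\end{equation}

\subsection{Screening}

Let $u=u_0+\Psi$ be a regular solution for the joint source, with $\Psi$ decaying, and write $T_0=T[u_0]$. By Eq.~(\ref{eq:expand}), $f_B=\nabla\cdot(T_0\nabla\Psi)+\sigma[\Psi]$. Multiply this by $\partial_l\Psi$ and integrate. The last term drops out, since it is proportional to the variation of $\int|\nabla\Psi|^2\nabla^2\Psi$ under a translation. After integration by parts we are left with the exact identity
\begin{equation}
\int f_B\,\partial_lu=\int f_B\,\partial_lu_0+\frac12\int\nabla\Psi\cdot(\partial_lT_0)\nabla\Psi .
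\label{eq:force}
\end{equation}
The left side is $4\pi\mu\langle\partial_l\phi\rangle$, where the brackets denote the average over $B$. The fifth force gives the center of mass the acceleration $-\frac12\langle\nabla\phi\rangle$.

Taylor expansion of the first term on the right gives
\begin{equation}
4\pi\mu\left[\partial_l\phi_0(0)+\tfrac1{10}S_0\!:\!\partial_lE+O(\epsilon^3)\right],
\end{equation}
where $\partial_lE=\partial_l\nabla\nabla\phi_0(0)$. We prove in the Appendix that in the second term $\Psi$ can be replaced by the field $\psi$ of Theorem~1, and $\partial_lT_0$ by $T(\partial_lE)$, with an error $O(\epsilon^{11/2})$. By Eq.~(\ref{eq:virial}) that term is then $\frac{4\pi\mu}{10}(\Sigma-S_0)\!:\!\partial_lE$. The true second moment $S_0$ cancels, and we obtain the following law.

\medskip\noindent\textbf{Theorem 2.} \emph{In both settings, every regular solution with decaying $\Psi$ satisfies}
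\begin{equation}
\langle\nabla\phi\rangle=\nabla\phi_0(0)+\frac1{10}\,\Sigma^{ij}\,\nabla_i\nabla_j\nabla\phi_0(0)+O(\epsilon^{5/2}).
\label{eq:law}
\end{equation}
\emph{In setting (b), the error relative to $|\nabla\phi_0(0)|$ is at most $Cq^{5/6}$. The constant $C$ depends only on the profile of $A$ in units of $d$ and on an upper bound for $d/r_{*A}$. It is thus uniform as $r_c\to\infty$ and as $r_{sB}\to0$.}
\medskip

A screened body therefore falls like an extended test body with the shape $\Sigma$. Since $\Sigma\propto M_B^{2/3}$, the exponent $2/3$ applies to every shape and background.

\subsection{Aligned geometry}

If $S_0$ and $E$ are both diagonal, as they can always be made for a sphere, then $K_0$ is diagonal by uniqueness and reflection symmetry. Let $s_i$ and $K_i$ be the diagonal entries of $S$ and $K$, and let $\varrho_i=s_i(k^2+K_i^2)$. Equations~(\ref{eq:flow}) and (\ref{eq:conserved}) give
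\begin{equation}
\dot\varrho_i=k^2\tr K-\det K\equiv\dot\varrho,\qquad
\varrho_1\varrho_2\varrho_3=(3\mu k)^2+V^2\dot\varrho^2 ,
\end{equation}
where the second relation is the squared modulus of $V\prod_j(k+iK_j)$. The differences $\varrho_i-\varrho_j$ are conserved, so we can write $\varrho_i=c_i+y^2$ with positive constants obeying $c_1c_2c_3=(3\mu k)^2$. Then $2V\dot y=\sqrt W$, where
\begin{equation}
W(y)=y^{-2}\Big[\prod_i(c_i+y^2)-\prod_ic_i\Big].
\end{equation}
Integrating the equation for $K_i$, with $\arccot$ valued in $(0,\pi)$, gives
\begin{equation}
\arccot\frac{K_i}{k}=\arccot\frac{E_i}{k}-3\mu k\int_y^\infty\frac{dy'}{(c_i+y'^2)\sqrt{W(y')}},\qquad
s_i=\frac{c_i+y^2}{k^2+K_i^2}.
\label{eq:quad}
\end{equation}
These are Lawlor's integrals. The three semiaxes of the body fix the two free constants $c_i$ and the surface value of $y$. For a point mass the surface recedes to $y=-\infty$, where the left side of the first equation vanishes.

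By Eq.~(\ref{eq:TT}), $(k^2+E_i^2)T_i(E)=\det T(E)$. Letting $t\to\infty$ in $\varrho_i=c_i+y^2$ then gives
\begin{equation}
\Sigma_i=\frac{c_i}{k^2+E_i^2}+\text{const}\times T_i(E).
\label{eq:Sigmac}
\end{equation}
The last term exerts no force in vacuum, where $T(E)\!:\!\partial_lE=\partial_l\sigma[u_0]=0$.

\subsection{Screening statistics}

For the spherical pair, let $z$ point from $A$ to $B$. Then $E=\mathrm{diag}(E_\perp,E_\perp,E_z)$, with $E_\perp^2=\kappa^2+\mu_A/d^3$ and $E_z<E_\perp$. We define the force statistic by
\begin{equation}
\bar Q_1=\langle\partial_z\phi\rangle/\phi_A'(d)-1 .
\end{equation}
It is the version of $Q_1$ that governs the motion of $B$, whereas \cite{HHKS} sampled the gradient at the center.

In vacuum $\sum_i\partial_zE_i/(k^2+E_i^2)=0$, so Eq.~(\ref{eq:Sigmac}) gives $\Sigma\!:\!\partial_zE=2c\,E_\perp'/(k^2+E_\perp^2)$ with $c=c_\perp-c_z$. Using $E_\perp'=-3(E_\perp^2-\kappa^2)/(2dE_\perp)$ and Eq.~(\ref{eq:sphere}), we find
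\begin{equation}
\bar Q_1=-\frac{3c}{10d^2}\,\frac{E_\perp+\kappa}{E_\perp(E_\perp^2+3\kappa^2)}+O(q^{5/6}),\qquad
c=r_{sB}^2\,(K_\perp^2-K_z^2)\big|_{t=0}.
\label{eq:Q1}
\end{equation}
We show in the Appendix that $c>0$. The leading effect is thus a reduction of the force for every size and separation.

The Laplacian statistic is defined by $1+Q_2=(\nabla^2\phi-\nabla^2\phi_B)/\nabla^2\phi_A$, where $\phi_B$ is the field of $B$ in isolation. For the solution of Theorem~1 it is constant inside $B$:
\begin{equation}
1+Q_2=\frac{\tr K_0-3\sqrt{\kappa^2+\mu_B/r_{sB}^3}}{\tr E-3\kappa}.
\label{eq:Q2}
\end{equation}
In the joint solution, smooth averages of $Q_2$ over the interior of $B$ approach this value as $q\to0$ at fixed $\Delta$, with an error $O(q^{1/6})$ (see the Appendix).

\section{Results}
\label{sec:results}

We begin with strong screening, $d\ll r_{*A}$. The bounds in the Appendix are uniform in $\kappa$, so the solution of Eq.~(\ref{eq:flow}) tends to one with $k=0$, $E_\perp^2=\mu_A/d^3$ and $E_z=-E_\perp/2$. Take $y=-\sqrt{s_z}K_z$. Then $s_\perp K_\perp^2=c+y^2$ and $\dot y=K_\perp^2/(2\sqrt{s_z})$, so that
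\begin{equation}
\frac{d}{dy}\frac1{K_\perp}=\frac{3\mu_B}{(c+y^2)^2},\qquad
\frac{d}{dy}\frac1{K_z}=\frac{3\mu_B}{y^2(c+y^2)}.
\label{eq:deep}
\end{equation}
Let $y=\sqrt c\,\cot\vartheta$ at the surface of $B$. There $K_\perp=\sqrt c/(r_{sB}\sin\vartheta)$ and $K_z=-K_\perp\cos\vartheta$, and Eq.~(\ref{eq:conserved}) reads $K_\perp^2(1-2\cos\vartheta)=3\mu_B/r_{sB}^3$. Integrating the first of Eqs.~(\ref{eq:deep}) out to infinity, we obtain for $\Gamma=K_\perp(0)/E_\perp$
\begin{equation}
\Gamma=1+(1-2\cos\vartheta)\,\frac{\vartheta-\sin\vartheta\cos\vartheta}{2\sin^3\vartheta},\qquad
\Delta=\tfrac13(1-2\cos\vartheta)\,\Gamma^2 .
\label{eq:Gamma}
\end{equation}
Both factors in $\Gamma-1$ increase on $\pi/3<\vartheta<\pi$. Hence $\Delta$ increases from $0$ to $\infty$ and determines $\vartheta$ uniquely. The leading terms of the two statistics are
\begin{align}
\bar Q_1&=-\frac3{10}\,\frac{r_{sB}^2}{d^2}\,\Gamma^2\sin^2\vartheta
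=-\frac3{10}\left[\frac{3q}{2}\left(\vartheta+\frac{(2-\cos\vartheta)\sin\vartheta}{1-2\cos\vartheta}\right)\right]^{2/3},
\label{eq:Q1deep}\\
1+Q_2&=\tfrac23\,\Gamma\,(2-\cos\vartheta)-2\sqrt\Delta .
\label{eq:Q2deep}
\end{align}
As a check, $\vartheta\to\pi/3$ gives $Q_2=0$ and $\bar Q_1=-\frac9{40}(r_{sB}/d)^2$. The latter is what one finds by averaging $\nabla\phi_A$ over a test sphere.

For a compact body $\vartheta\to\pi$, and
\begin{equation}
\bar Q_1=-\frac3{10}\left(\frac{3\pi}{2}\right)^{2/3}q^{2/3}+O(q^{5/6})
=-0.843\,q^{2/3}+O(q^{5/6}).
\label{eq:main}
\end{equation}
The exponent $0.6$ in Eq.~(\ref{eq:fits}) is therefore not the asymptotic one. Expanding in $\pi-\vartheta$ shows that finite size multiplies the leading term by $1+0.062\,\Delta^{-5/6}$, and that
\begin{equation}
1+Q_2\simeq\frac{\pi}{24}\left(\frac{3\pi}{2}\right)^{1/3}\Delta^{-1/6}
=0.219\left(\frac{r_{sB}}{d}\right)^{1/2}q^{-1/6}.
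\label{eq:Q2asym}
\end{equation}

Next we compare with the fiducial model of \cite{HHKS}, which has $q=1/80$ and $r_{sB}/d=0.1$. Here $\Delta=12.5$, $\vartheta=2.053$ and $\Gamma=4.41$. Equation~(\ref{eq:Q2deep}) gives $1+Q_2=0.174$ with no free parameter, against $0.170$ from their fit. For the true radius of the Moon it gives $0.031$, whereas the fit extrapolates to $0.017$.

Equation~(\ref{eq:Q1deep}) gives $\bar Q_1=-0.046$, against their central value of about $-0.04$. A formal argument, which we have not proved, accounts for the difference. The linearized field of $B$ \cite{CT,ACT} contains the term $\mu_B\sqrt{R/\mu_A}$, which is smooth at $B$ and whose gradient adds $q/2$ to $\bar Q_1$. This shifts $-0.046$ to $-0.040$. The sum $-0.843\,q^{2/3}+q/2$ stays within $7\%$ of $-0.56\,q^{0.6}$ for $1/80\le q\le0.1$, which would explain the fitted exponent.

Finally consider a point mass at $d\gg r_{*A}$, where the tide $\delta E_i=E_i-\kappa$ is weak. Write $c_i=3\kappa^2r_{*B}^2(1+\delta_i)$. To first order $\sum_i\delta_i=0$ and $W$ is unchanged, so Eq.~(\ref{eq:quad}) gives
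\begin{equation}
\delta_i=\frac{\sqrt3}{4J}\,\frac{\delta E_i}{\kappa},\qquad
J=\int_1^\infty\frac{dv}{v^2\sqrt{v^3-1}}=\frac13B\!\left(\frac56,\frac12\right),
\end{equation}
where $B(\cdot,\cdot)$ is the beta function. With $E_\perp-E_z\simeq\frac32\kappa(r_{*A}/d)^3$, the leading term of Eq.~(\ref{eq:Q1}) becomes
\begin{equation}
\bar Q_1\simeq-\frac{27\sqrt3}{160J}\,\frac{r_{*B}^2r_{*A}^3}{d^5}=-0.391\,q^{2/3}\left(\frac{r_{*A}}{d}\right)^5 .
\label{eq:weak}
\end{equation}
This term scales as $r_c^{10/3}$, so it is absent at every order of an expansion in $r_c^2$. It exceeds the first-order term $-r_{*B}^3/4d^3$ of \cite{BH} when $d^2\lesssim r_{*A}^3/r_{*B}$, and hence at any fixed separation as $q\to0$. Equations~(\ref{eq:quad}) and (\ref{eq:Q1}) interpolate between Eqs.~(\ref{eq:main}) and (\ref{eq:weak}).

\section{Discussion}
\label{sec:disc}

We have solved the DGP scalar equation for a uniform ellipsoid in an arbitrary tidal field, and shown that a single tensor $\Sigma$ fixes the leading violation of the equivalence principle. This replaces both fits in Eq.~(\ref{eq:fits}) by closed forms. It also extends the force law to all separations, to ellipsoidal bodies and to backgrounds without symmetry, including those of host halos.

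For compact, strongly screened bodies $\bar Q_1$ does not depend on $d$. The argument of \cite{HHKS} then gives the anomalous precession rate
\begin{equation}
\frac{\Delta\varphi}{P}=\frac{3}{8r_c}\left[1-0.843\,q^{2/3}+O(q^{5/6})\right].
\end{equation}
For the Earth's orbit, with $q=3\times10^{-6}$, the leading reduction is $1.8\times10^{-4}$. Extrapolating the fit would give $2.7\times10^{-4}$.

The exact solution also bears on lunar ranging, where the Sun is usually omitted \cite{Kuntz}. Treat the Earth as a point mass $B$ in the solar tide. Integrating Eqs.~(\ref{eq:deep}) from $y=-\infty$ gives $c=(3\pi\mu_BE_\perp/2)^{2/3}$ and, close to the Earth,
\begin{equation}
\frac1{K_\perp}\simeq\frac{\mu_B}{|y|^3}\Big(1-\frac{6c}{5y^2}\Big),\qquad
\frac1{K_z}\simeq\frac{\mu_B}{|y|^3}\Big(1-\frac{3c}{5y^2}\Big).
\end{equation}
Eliminating $y$ from Eq.~(\ref{eq:grad}), we find in the freely falling frame
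\begin{equation}
\partial_r\phi\simeq\sqrt{\frac{\mu_B}{r}}\left[1-0.843\,\frac{r}{q^{1/3}d}\,P_2(\cos\theta)\right],
\end{equation}
where $\theta$ is measured from the Sun-Earth line. At the Moon $r/(q^{1/3}d)=0.18$. The Earth's fifth force is thus $15\%$ weaker along that line and about $8\%$ stronger across it. This modulation exceeds the $4\%$ effect of the Moon's own mass.

Our results have two limitations. First, Theorem~2 is an estimate on regular solutions of the joint problem, whose existence we assume, as numerical studies do. Second, it is an expansion for small bodies, and we have not evaluated the constant in its remainder. It therefore does not cover comparable masses, and its accuracy at $q=1/80$ rests on the comparison in Sec.~\ref{sec:results}.

\appendix
\section{Error Estimates}

Here we complete the proof of Theorem~2. Constants $C$ are independent of $\epsilon$, and in setting (b) they have the uniformity stated in the theorem. In that setting we use units with $d=\mu_A=1$, so that $\mu_B=\epsilon^3$, $E_\perp\ge1$ and $\kappa$ is bounded. The joint solution is then axisymmetric by uniqueness, and all gradients below lie in meridional planes.

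\subsection{Bounds on the self-field}

We need three properties of the field of Theorem~1:
\begin{enumerate}
\item[(i)] $|\nabla\psi|\le C\min(\epsilon^{3/2}r^{-1/2},\ \epsilon^3r^{-2})$;
\item[(ii)] $|\psi|+\|\nabla\nabla\psi\|\le C\epsilon^3$ outside any fixed ball about the origin, for small $\epsilon$;
\item[(iii)] $T[\frac12\xx\cdot E\xx+\psi]\ge\lambda_1$ for a constant $\lambda_1>0$. In setting (b) this is required only on meridional vectors.
\end{enumerate}
In setting (a) they follow from Sec.~\ref{sec:ellipsoid} by scaling.

In setting (b) we first show that $K_\perp>K_z$ for all $t$. The difference $X=s_z-s_\perp$ obeys $X(0)=0$ and $\dot X=K_\perp-K_z$. The conserved quantity $c=\varrho_\perp-\varrho_z$ has the sign of $\dot X(0)$, because $K_\perp+K_z>0$. If $\dot X(0)=0$, the solution is isotropic for all $t$. Otherwise, at a first zero of $\dot X$ we would have $c=-X(k^2+K_\perp^2)$, which has the opposite sign. So $\dot X$ keeps its sign, and $E_\perp>E_z$ forces $\dot X>0$ and $c>0$.

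Equation~(\ref{eq:TT}) gives $2K_\perp(K_\perp+K_z)=\sigma+K_\perp^2$. Hence
\begin{equation}
\tfrac12K_\perp\le T(K)\le2K_\perp,\qquad \tfrac14s_z\le s_\perp\le s_z .
\end{equation}
Since $\dot s_z=2K_\perp$, we have $dK_\perp^2/ds_z=-3\mu_B/(2s_\perp^2s_z^{1/2})$. Integrating, and using $r^2\le s_z$, we obtain
\begin{equation}
K_\perp^2-E_\perp^2\le16\,\mu_B/r^3 .
\end{equation}
Also $0\le K_z-E_z\le K_\perp-E_\perp$, because $s_z\ge s_\perp$. Thus $\|K-E\|\le8\min(\sqrt{\mu_B/r^3},\,\mu_B/r^3)$, which gives (i). Property (ii) follows from (i) and Eq.~(\ref{eq:hess}), with $V\ge r^3/4$.

Inside the body $T(K_0)\ge K_\perp/2$. Outside, the Hessian (\ref{eq:hess}) has azimuthal eigenvalue $K_\perp$. By Eq.~(\ref{eq:TT}), the two meridional eigenvalues of its $T$ have a product of at least $K_\perp^2$. Each is positive, and each is at most $2K_\perp$ because the Hessian is bounded above by $K$. Each is therefore at least $K_\perp/2\ge1/2$, which gives (iii).

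\subsection{Trial field}

Let $\lambda_0(\xx)$ be the least eigenvalue of $T_0$. In both settings
\begin{equation}
\|\nabla T_0\|\le C\lambda_0 .
\label{eq:T0}
\end{equation}
In (a) this holds because $\lambda_0\ge1/C$ by Eq.~(\ref{eq:TT}). In (b), Eqs.~(\ref{eq:TT}) and (\ref{eq:sphere}) give $\lambda_0\ge h/2\ge(1+R)^{-3/2}/C$ and $\|\nabla T_0\|\le C(1+R)^{-5/2}$.

Put $b=T_0-T(E)$, so that $\|b\|\le Cr$ near the origin. Fix a radius $\delta$, with $\delta<1/4$ in setting (b), such that $\|b\|\le\lambda_1/2$ for $r\le\delta$. Let $\chi$ be a smooth cutoff equal to $1$ for $r\le\delta/2$ and to $0$ for $r\ge\delta$. Our trial field is
\begin{equation}
v=u_0+\chi\psi+\zeta .
\end{equation}
In (a) we take $\zeta=0$. In (b), $\zeta$ supplies the correct total mass at large distance. It is the difference between the spherical fields (\ref{eq:sphere}) of masses $1+q$ and $1$, shifted to vanish at $R=2$ and switched on smoothly between $R=2$ and $R=3$. Then $|\nabla\zeta|\le CqR^{-1/2}$ and $\|\nabla\nabla\zeta\|\le CqR^{-3/2}$, and so $\int\|\nabla T_0\|\,|\nabla\zeta|^2\le C\epsilon^6$.

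For small $\epsilon$, properties (i)--(iii) give $T[v]\ge\lambda_0/C$ everywhere, on meridional vectors in setting (b). Where $\chi=1$, Eq.~(\ref{eq:expand}) and Theorem~1 show that $\sigma[v]-\sigma[u]=\nabla\cdot(b\nabla\psi)$. Globally,
\begin{equation}
\sigma[v]-\sigma[u]=\nabla\cdot(\chi b\nabla\psi)+g ,
\end{equation}
where $|g|\le C\epsilon^3$ and $g$ is supported in the fixed transition shells of $\chi$ and $\zeta$. Property (i) gives $\int|\chi b\nabla\psi|^2\le C\epsilon^6$. In (b) we also have $\int g=0$. This is because $\sigma[v]$ is a divergence, and for $R>3$ the field $v$ is the spherical solution with the correct total mass.

\subsection{Convergence}

Let $\eta=u-v$, with a constant subtracted so that it decays, and let $N^2=\int\lambda_0|\nabla\eta|^2$. Since $T[u]\ge0$, Eq.~(\ref{eq:energy}) gives
\begin{equation}
N^2\le C\left|\int\chi\,\nabla\eta\cdot b\nabla\psi\right|+C\left|\int\eta\,g\right|\le C\epsilon^3N .
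\end{equation}
For the last integral we used the Sobolev inequality in (a). In (b) we used $\int g=0$ and the Poincar\'e inequality on the ball $R\le3$. Hence $N\le C\epsilon^3$. No bound on the size of $\nabla\nabla u$ enters this constant.

Now insert $\Psi=\chi\psi+(\zeta+\eta)$ into the last term of Eq.~(\ref{eq:force}). By Eq.~(\ref{eq:T0}) and the bound on $\zeta$, the part quadratic in $\zeta+\eta$ is $O(\epsilon^6)$. Property (i) gives $\int|\nabla(\chi\psi)|^2\le C\epsilon^5$, so the cross term is $O(\epsilon^{11/2})$ by the Cauchy-Schwarz inequality. In the remaining part, replacing $\chi$ by $1$ and $\partial_lT_0$ by its value at the origin costs at most
\begin{equation}
C\epsilon^6+C\int_{r\le\delta}r\,|\nabla\psi|^2\le C\epsilon^6\ln(1/\epsilon).
\end{equation}
Therefore
\begin{equation}
\frac12\int\nabla\Psi\cdot(\partial_lT_0)\nabla\Psi=\frac12\,T(\partial_lE)\!:\!\int\nabla\psi\,\nabla\psi^{\sf T}+O(\epsilon^{11/2}),
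\end{equation}
which is the estimate used for Theorem~2.

Finally, fix the density of $B$, and let $w$ be a smooth weight of unit integral, supported inside $B$ and scaling with it. Then $(\int|\nabla w|^2)^{1/2}\le C\epsilon^{-5/2}$, and one integration by parts gives $\|\int w\,\nabla\nabla\eta\|\le C\epsilon^{1/2}$. Inside $B$ we have $\nabla\nabla v=K_0+O(\epsilon)$. The weighted average of $\nabla\nabla u$ is thus $K_0+O(\epsilon^{1/2})$, as stated after Eq.~(\ref{eq:Q2}).

\begin{thebibliography}{99}
\bibitem{DGP} G.~Dvali, G.~Gabadadze and M.~Porrati, Phys. Lett. B {\bf 485}, 208 (2000).
\bibitem{Galileon} A.~Nicolis, R.~Rattazzi and E.~Trincherini, Phys. Rev. D {\bf 79}, 064036 (2009).
\bibitem{Vainshtein} A.~I.~Vainshtein, Phys. Lett. B {\bf 39}, 393 (1972).
\bibitem{HNS} L.~Hui, A.~Nicolis and C.~Stubbs, Phys. Rev. D {\bf 80}, 104002 (2009).
\bibitem{HHKS} T.~Hiramatsu, W.~Hu, K.~Koyama and F.~Schmidt, arXiv:1209.3364.
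\bibitem{BH} A.~V.~Belikov and W.~Hu, arXiv:1212.0831.
\bibitem{CT} Y.-Z.~Chu and M.~Trodden, Phys. Rev. D {\bf 87}, 024011 (2013).
\bibitem{ACT} M.~Andrews, Y.-Z.~Chu and M.~Trodden, arXiv:1305.2194.
\bibitem{White} N.~C.~White \emph{et al.}, arXiv:2003.02648.
\bibitem{Kuntz} A.~Kuntz, arXiv:1905.07340.
\bibitem{BBD} J.~K.~Bloomfield, C.~Burrage and A.-C.~Davis, arXiv:1408.4759.
\bibitem{Chandra} S.~Chandrasekhar, \emph{Ellipsoidal Figures of Equilibrium} (Yale University Press, 1969).
\bibitem{HL} R.~Harvey and H.~B.~Lawson, Acta Math. {\bf 148}, 47 (1982).
\bibitem{Lawlor} G.~Lawlor, Invent. Math. {\bf 95}, 437 (1989).
\bibitem{Joyce} D.~Joyce, arXiv:math/0008155.
\bibitem{LiWang} X.~Li and Z.~Wang, arXiv:2611.14410.
\bibitem{NR} A.~Nicolis and R.~Rattazzi, JHEP {\bf 06}, 059 (2004).
\end{thebibliography}

\end{document}
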